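\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Shocks and focal points]{Burgers shocks and focal points:\\
a proof by reduction of order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Khesin and Misio\l ek that a
potential solution of the inviscid Burgers equation breaks down exactly when
its flow reaches the first focal point of the group of volume-preserving
diffeomorphisms. The proof uses one Wronskian identity, one scalar linear
elliptic equation and one family of test fields. It works on every closed
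manifold of dimension at least two. On the circle the literal statement is
false, and we prove a variational version valid in all dimensions.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Arnold \cite{Arn}, motions of an ideal fluid have been studied
as geodesics on the group of volume-preserving diffeomorphisms. Ebin and Marsden
\cite{EM} realized this group as a submanifold of the group of all
diffeomorphisms, where the geodesics describe free particles. Khesin and
Misio\l ek \cite[Theorem 2]{KM} discovered that the first focal point of this
submanifold in a normal direction marks the first shock of the corresponding
solution of the Burgers equation. The purpose of this note is to derive their
theorem directly from the Jacobi equation.

\medskip

To fix the setting, let $M$ be a closed connected Riemannian manifold of
dimension $n$ with volume $\mu$, and let $s>n/2+1$. The group $\D^s(M)$ of $H^s$
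diffeomorphisms is open in the manifold $H^s(M,M)$ of all $H^s$ maps, which we
equip with the $L^2$-metric. A curve of maps is a geodesic when each particle
follows a geodesic of $M$, see \cite{EM}. At the identity, the vectors tangent to
the volume-preserving subgroup $\D^s_\mu(M)$ are the divergence-free fields, and
the normal vectors are the gradients. Up to right translation, the normal
geodesics are therefore
$$
\eta_t(x)=\exp_x\big(t\grad\phi(x)\big).
$$
We regard them as curves in $H^s(M,M)$, since they leave $\D^s(M)$ at the moment
of the shock.

The argument of \cite{KM} identifies the loss of smoothness with the loss of
$c$-concavity of $-t\phi$, and excludes earlier focal points by McCann's theorem
on optimal transport \cite{McC}. That the shock does give a focal point is
deduced from the theory of caustics and from a one-dimensional perturbation
argument, which the authors describe as heuristic. We know of no later proof.
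Here all of these ingredients are replaced by three observations on the matrix
$A_t=D\eta_t$.

\smallskip

$i)\,$ The shock occurs at the first time $T$ when $A_t$ is singular somewhere.

$ii)\,$ For $t<T$ the differential of the normal exponential map is
$$
(w,\grad\psi)\mapsto A_t(w+C_t\grad\psi),\qquad
C_t=\int_0^t(A_\tau^*A_\tau)^{-1}d\tau ,
$$
where $\diver w=0$. Since $C_t$ is positive definite, this map is invertible for
the same reason that the Hodge decomposition exists.

$iii)\,$ At time $T$ the differential still sends $(w,0)$ to $A_Tw$. It is not
invertible, because a divergence-free field can point almost entirely along a
null vector of $A_T$.

\smallskip

Each of these tools has been used before. The integral in $ii)$ is the classical
reduction of order for Jacobi tensors, see \cite{Gr, EO}; an operator analogue
appears for Euler geodesics in \cite{EMP}. Elliptic equations and Hodge-type
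decompositions arise in the linearization of polar factorization and of
transport equations \cite{Del, Loe, War}, and a related invertibility statement
for short Wasserstein geodesics is in \cite{Lott}. The idea of detecting a
singularity of an exponential map by localized oscillating divergence-free
fields is taken from Preston's work on conjugate points inside $\D_\mu(M)$, see
\cite{P1, P2}. In our situation no WKB approximation is needed, since $A_tw$ is
an exact Jacobi field.

Sections \ref{jacobi} and \ref{focal} contain the whole proof for smooth initial
data, the case argued in \cite{KM}. They also show that the assumption $n\ge2$,
which is not stated there, is necessary. The last two sections are complements.
One extends the theorem to all $\phi\in H^{s+1}$. The other shows that in every
dimension $T$ is also the time beyond which $\eta$ stops minimizing.

\section{Potential solutions and their Jacobi fields}\label{jacobi}

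Let $\phi$ be smooth. Denote by $T\in(0,\infty]$ the first time at which
$D\eta_t(x)$ is singular for some $x\in M$. If $T$ is finite, it is attained, by
compactness. The method of characteristics shows that $T$ is the moment of shock
formation.

\begin{prop}\label{life}
The Burgers equation
$$
\partial_tu+\nabla_uu=0,\qquad u|_{t=0}=\grad\phi ,
$$
has a $C^1$ solution on $[0,a]\times M$ if and only if $a<T$.
\end{prop}

\begin{proof}
The equation says that the trajectories of $u$ are geodesics. Hence the flow of
a $C^1$ solution is $\eta_t$, and since a flow consists of diffeomorphisms,
$a<T$. Conversely, for $t<T$ the map $\eta_t$ is a local diffeomorphism of a
closed manifold, and so a covering. Being homotopic to the identity, it is onto
on $\pi_1$ and has one sheet. Then $u=\dot\eta_t\circ\eta_t^{-1}$ is a solution,
as smooth as $\grad\phi$.
\end{proof}

We identify $T_{\eta_t(x)}M$ with $T_xM$ by parallel transport along the
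trajectory of $x$. A Jacobi field along $\eta$ becomes a time-dependent vector
field on $M$ which solves, at each point, the equation
$$
\ddot J+RJ=0 .
$$
Here $R=R(t,x)$ is the symmetric endomorphism
$\mathrm{Riem}(\,\cdot\,,\dot\eta)\dot\eta$. Varying the point $x$, we see that
$A_t=D\eta_t$ solves the same equation, with $A_0=I$ and with $\dot A_0$ equal to
the Hessian $\nabla^2\phi$.

Every geodesic normal to $\D^s_\mu(M)$ has the form $\exp(t\grad f)\circ\xi$ with
$\xi\in\D^s_\mu(M)$. Varying $(\xi,f)$ from $(\mathrm{id},\phi)$ in the direction
$(w,\psi)$ gives the Jacobi field with
\begin{equation}\label{data}
J(0)=w,\qquad \dot J(0)=\nabla^2\phi\,w+\grad\psi,\qquad \diver w=0 .
\end{equation}

\begin{defn}\label{def}
Let $\mathcal J$ be the space of Jacobi fields whose initial data are of class
$H^s$ and of the form \eqref{data}. The differential at $\grad\phi$ of the
time-$t$ normal exponential map is the bounded operator
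$$
L_t:\mathcal J\to H^s(TM),\qquad J\mapsto J(t).
$$
For $t>0$ the point $\eta_t$ is {\it focal} if $L_t$ is not bijective. It is
{\it mono-focal} if $L_t$ is not injective, and {\it epi-focal} if $L_t$ is not
surjective.
\end{defn}

This is the usual notion, cf.\ \cite[Section 3]{KM}. Since $\phi$ is smooth, we
may identify $J\in\mathcal J$ with the pair $(w,\grad\psi)$ of $H^s$ fields.

\begin{prop}\label{formula}
For all $t$ one has $L_t(w,0)=A_tw$. For $0<t<T$,
\begin{equation}\label{main}
L_t(w,\grad\psi)=A_t(w+C_t\grad\psi),\qquad
C_t=\int_0^t(A_\tau^*A_\tau)^{-1}d\tau .
\end{equation}
\end{prop}

\begin{proof}
The Jacobi field $A_tw$ has the data \eqref{data} with $\psi=0$, which proves the
first claim. Since $R$ is symmetric, the Wronskian of $A$ with any Jacobi field
$J$ is independent of time:
$$
A^*\dot J-\dot A^*J=\dot J(0)-\nabla^2\phi\,J(0).
$$
Taking for $J$ the columns of $A$ gives $A^*\dot A=\dot A^*A$. Now let $J$ satisfy
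\eqref{data}, and write $J=Ay$ for $t<T$. The same identity becomes
$A^*A\,\dot y=\grad\psi$. Integrating from $y(0)=w$ gives \eqref{main}.
\end{proof}

\section{The first focal point}\label{focal}

We need one standard fact from linear elliptic theory, see e.g.\
\cite[Chapter 5]{Tay}. If $C$ is a smooth field of symmetric positive definite
endomorphisms of $TM$, then for every $h\in H^{s-1}(M)$ of mean zero the equation
$\diver(C\grad\psi)=h$ has a solution $\psi\in H^{s+1}(M)$, unique up to a
constant.

\begin{thm}[Khesin--Misio\l ek]\label{thm}
Let $n\ge2$, and let $T$ be the shock time of the Burgers solution with initial
velocity $\grad\phi$. Then $\eta_t$ is not a focal point of $\D^s_\mu(M)$ for
$0<t<T$. If $T$ is finite, then $\eta_T$ is a focal point.
\end{thm}

\begin{exmp}\label{circle}
The restriction on $n$ cannot be dropped. On the circle the divergence-free
fields are the constants $c$, and
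$$
L_t(c,\psi')=c+t(c\,\phi'+\psi)'.
$$
The mean of the right side determines $c$, and the remainder determines $\psi'$.
Thus $L_t$ is bijective for all $t>0$ and there are no focal points, although
every nonconstant $\phi$ produces a shock at $T=1/\max(-\phi'')$. See
Proposition \ref{short} for what remains true.
\end{exmp}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $0<t<T$ and $X\in H^s(TM)$. By \eqref{main}, the equation
$L_t(w,\grad\psi)=X$ means that $w=A_t^{-1}X-C_t\grad\psi$. This field is
divergence-free exactly when
$$
\diver(C_t\grad\psi)=\diver(A_t^{-1}X).
$$
As $C_t$ is symmetric and positive definite, there is exactly one such
$\grad\psi\in H^s$. Hence $L_t$ is bijective.

Now let $T<\infty$ and suppose that $L_T$ is bijective. Then its inverse is
bounded. Since $L_T(w,0)=A_Tw$, there is a constant $K$ such that
\begin{equation}\label{below}
\|w\|_{H^s}\le K\|A_Tw\|_{H^s}\qquad\text{whenever }\diver w=0 .
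\end{equation}
This extends to complex $w$ by taking real and imaginary parts. Choose a point
$p$ where $A_T$ is singular, and coordinates near $p$ with $A_T\partial_1=0$ at
$p$. Write $\mu=\rho\,dx$. For fields supported in a fixed small coordinate ball
we may, after changing $K$, take the norms in \eqref{below} to be those of
$H^s(\mathbb R^n)$.

Let $\chi\not\equiv0$ be a smooth real function supported in this ball. Put
$f_k=(ik)^{-1}\rho\chi e^{ikx_2}$ and
\begin{equation}\label{wave}
w_k=\rho^{-1}\big((\partial_2f_k)\,\partial_1-(\partial_1f_k)\,\partial_2\big)
=e^{ikx_2}\big(\chi\,\partial_1+k^{-1}Z\big),
\end{equation}
where $Z$ is smooth, compactly supported and independent of $k$. The first
expression shows that $\diver w_k=0$. For any $g\in C_c^\infty(\mathbb R^n)$,
dominated convergence gives
$$
k^{-2s}\|e^{ikx_2}g\|_{H^s}^2
=\int\big(k^{-2}+|e_2+\omega/k|^2\big)^s|\hat g(\omega)|^2d\omega
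\ \longrightarrow\ \|g\|_{L^2}^2 .
$$
Substitute $w_k$ into \eqref{below}, divide by $k^s$ and let $k\to\infty$:
$$
\|\chi\|_{L^2}\le K\|\chi\,A_T\partial_1\|_{L^2}.
$$
This is false if $\chi$ is supported in the neighborhood of $p$ where
$|A_T\partial_1|<1/K$. Hence $L_T$ is not bijective.
\end{proof}

\begin{rem}
The point $\eta_T$ is always epi-focal, by the symmetry argument of Grossman
\cite{Gro}. Indeed, for $J_1,J_2\in\mathcal J$ the quantity
$\langle\dot J_1,J_2\rangle_{L^2}-\langle J_1,\dot J_2\rangle_{L^2}$ is constant
in time, and it vanishes by \eqref{data}. So if $J_1\ne0$ lies in the kernel of
$L_T$, then $\dot J_1(T)\neq0$ is orthogonal to the range.

It need not be mono-focal. On the flat torus with $\phi=\cos x_1$ one has $T=1$
and $L_1(w,\grad\psi)=A_1w+\grad\psi$, where
$A_1=\mathrm{diag}(1-\cos x_1,1,\dots,1)$. If this field vanishes, then
$\langle A_1w,w\rangle_{L^2}=0$, so $w=0$ and $\grad\psi=0$. This is why the proof
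looks for approximate null vectors.
\end{rem}

\section{Potentials of Sobolev class}\label{sobolev}

A general normal vector to $\D^s_\mu(M)$ has a potential
$\phi\in H^{s+1}\subset C^2$. Proposition \ref{life}, Definition \ref{def} and
the pointwise computation in Proposition \ref{formula} apply without change.
However, $A_t$ is now only of class $H^{s-1}$, and one derivative has to be
recovered.

\begin{prop}
Theorem \ref{thm} holds for every $\phi\in H^{s+1}(M)$.
\end{prop}

\begin{proof}
Write Jacobi fields as $J(t)=U_tJ(0)+B_t\dot J(0)$. The matrices $U_t(x)$ and
$B_t(x)$ are smooth functions of $\grad\phi(x)\in TM$, so they belong to $H^s$ and
depend continuously on $\phi\in H^{s+1}$. Let $P$ be the Hodge projection onto
divergence-free fields and let $\curl Y=dY^\flat$, so that
$\|PY\|_{H^s}\lesssim\|\curl Y\|_{H^{s-1}}+\|Y\|_{L^2}$. The third derivatives of
$\phi$ cancel in
\begin{equation}\label{curl}
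\curl(\nabla^2\phi\,w)_{ij}=\phi_{;jl}\nabla_iw^l-\phi_{;il}\nabla_jw^l
+\langle\mathrm{Riem}(\partial_i,\partial_j)\grad\phi,w\rangle .
\end{equation}
Since $H^{s-1}$ is an algebra, the bilinear map
$(\phi,w)\mapsto P(\nabla^2\phi\,w)$ is bounded from $H^{s+1}\times H^s$ to $H^s$.
We can therefore parametrize $\mathcal J$ by a divergence-free field $w$ and a
gradient $g$, both in $H^s$, so that
$$
L_t(w,g)=U_tw+B_t\big(P(\nabla^2\phi\,w)+g\big).
$$
This operator is norm-continuous in $\phi$.

Let $A_T$ be singular at $p$. Approximate $\phi$ in $H^{s+1}$ by smooth functions.
Adding small cut-off quadratic polynomials, we may assume that they have the same
2-jet at $p$ as $\phi$, and hence the same matrix $A_T(p)$. The second half of the
proof of Theorem \ref{thm} used only that this matrix is singular. So $L_T$ is a
limit of non-invertible operators, and is itself not invertible.

Now fix $0<t<T$ and drop the subscript. We have $A=U+B\nabla^2\phi$, and $B=AC$ by
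the computation in Proposition \ref{formula}. Thus $B$ is invertible,
$B^{-1}\in H^s$, and $G=B^{-1}U+\nabla^2\phi=C^{-1}$ is positive definite. The
Hodge decomposition
$$
B^{-1}L(w,g)=PGw+\big(g+(I-P)B^{-1}Uw\big)
$$
shows that it suffices to invert $PG$ on divergence-free $H^s$ fields.

For $0\le\theta\le1$ let $G_\theta=(1-\theta)I+\theta G$. By \eqref{curl},
$\Lambda_\theta w=(\diver w,\curl G_\theta w)$ is a first order operator with
$H^{s-1}$ coefficients. Its symbol is injective: if $w\perp\omega$ and
$G_\theta w$ is a multiple of $\omega$, then $\langle G_\theta w,w\rangle=0$.
Hence
\begin{equation}\label{ell}
\|w\|_{H^s}\lesssim\|\Lambda_\theta w\|_{H^{s-1}}+\|w\|_{L^2}.
\end{equation}
The usual proof of this estimate works at the present regularity. With the
leading coefficients frozen at a point, it follows from Plancherel's theorem. For
$w$ supported close enough to that point, the product inequality
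$\|fh\|_{H^r}\lesssim\|f\|_{L^\infty}\|h\|_{H^r}+\|f\|_{H^r}\|h\|_{L^\infty}$,
valid for $r>0$ (see \cite{KP}), bounds the error by
$\varepsilon\|w\|_{H^s}+K_\varepsilon\|w\|_{H^\sigma}$, where
$\max(s-1,n/2+1)<\sigma<s$. A partition of unity and interpolation between $L^2$
and $H^s$ then give \eqref{ell}.

For divergence-free $w$ we have $\Lambda_\theta w=(0,\curl PG_\theta w)$ and
$\|w\|^2_{L^2}\lesssim\langle PG_\theta w,w\rangle_{L^2}$. So \eqref{ell} yields
$\|w\|_{H^s}\lesssim\|PG_\theta w\|_{H^s}$, with a constant that can be taken
uniform in $\theta$ by compactness. Since $PG_0$ is the identity, the method of
continuity shows that $PG_1=PG$ is invertible.
\end{proof}

\section{Shocks and shortest paths}\label{paths}

In the argument of \cite{KM} a focal point is recognized by the existence of
shorter paths nearby. This form of the theorem can also be proved directly. It
even holds on the circle, provided that discontinuous volume-preserving maps are
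admitted.

Let $\phi$ be smooth and $a>0$. Call a family of maps $\zeta_t:M\to M$,
$0\le t\le a$, measurable in $x$ and $C^1$ in $t$, {\it admissible} if $\zeta_0$
preserves $\mu$ and $\zeta_a=\eta_a$. Its energy is
$E(\zeta)=\frac12\int_0^a\|\dot\zeta_t\|^2_{L^2}\,dt$.

\begin{prop}\label{short}
Let $n\ge1$. If $a<T$, then $\eta$ minimizes $E$ among admissible paths. If $a>T$,
there are admissible paths of smaller energy arbitrarily close to $\eta$ in the
uniform distance. For $n\ge2$ they can be chosen smooth and starting on
$\D^s_\mu(M)$.
\end{prop}

\begin{proof}
For $a<T$ we use the classical Hamilton--Jacobi calibration. Define $S$ by
$S(t,\eta_t(x))=\phi(x)+\frac t2|\grad\phi(x)|^2$. For $v\in T_xM$ the time
derivative of $\langle\dot\eta,Av\rangle$ equals the derivative of
$\frac12|\dot\eta|^2=\frac12|\grad\phi|^2$ along $v$. Hence $\grad S=u$, and
differentiating the definition of $S$ in $t$ gives $\partial_tS=-\frac12|u|^2$.
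Therefore
$$
\tfrac{d}{dt}S(t,\zeta_t)=\langle u,\dot\zeta\rangle-\tfrac12|u|^2
\le\tfrac12|\dot\zeta|^2 .
$$
Integrating, we get
$E(\zeta)\ge\int_MS(a,\eta_a)\,\mu-\int_M\phi\,\mu=E(\eta)$.

Let $a>T$ and $n\ge2$. Take $p$ and $v=\partial_1|_p$ as in the proof of Theorem
\ref{thm}, and consider along the trajectory of $x$ the index form
$$
I_x(V,Y)=\langle\nabla^2\phi\,V(0),Y(0)\rangle
+\int_0^a\big(\langle\dot V,\dot Y\rangle-\langle RV,Y\rangle\big)dt .
$$
Put $V_0=A_tv$ for $t\le T$ and $V_0=0$ afterwards. Integration by parts gives
$I_p(V_0,Y)=\langle\dot A_Tv,Y(T)\rangle$, and $\dot A_Tv\ne0$ because $A_tv$ is a
nonzero Jacobi field. Choose $Y$ with $Y(0)=Y(a)=0$ and $Y(T)=-\dot A_Tv$. Then
$V=V_0+\delta Y$ has $I_p(V,V)<0$ for small $\delta>0$, and this persists when its
corner is smoothed. Choose smooth endomorphisms $F(t,x)$ with $F(0,x)=I$,
$F(a,x)=0$ and $F(t,p)v=V(t)$. The quadratic forms $q_x(z)=I_x(Fz,Fz)$ satisfy
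$q_x(\partial_1)<0$ near $p$.

Let $w$ be a smooth divergence-free field, and write its flow for small
$\varepsilon$ as $x\mapsto\exp_xz_\varepsilon(x)$. The paths
$\exp_{\eta_t}(Fz_\varepsilon)$ are admissible. At $\varepsilon=0$ the first
variation of their energy is $-\langle w,\grad\phi\rangle_{L^2}=0$. The second
variation is $\int_Mq(w)\,\mu$, its boundary term being
$-\langle\nabla_ww,\grad\phi\rangle_{L^2}=\langle\nabla^2\phi\,w,w\rangle_{L^2}$.
For the fields \eqref{wave}, with $\chi$ supported near $p$,
$$
\int_M\big(q(\mathrm{Re}\,w_k)+q(\mathrm{Im}\,w_k)\big)\mu
\ \longrightarrow\ \int_M\chi^2q(\partial_1)\,\mu<0 .
$$
So some such variation lowers the energy.

Finally, let $a>T$ and $n=1$. The lift $\eta_a(x)=x+a\phi'(x)$ is strictly
decreasing near some point, which we take to be $0$. Let $\zeta_0$ reflect a small
interval $[-\delta,\delta]$ and fix all other points, and join $\zeta_0$ to
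$\eta_a$ linearly. Then
$E(\zeta)-E(\eta)=\frac2a\int_{-\delta}^{\delta}x\,\eta_a(x)\,dx<0$.
\end{proof}

\end{document}
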